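\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{nonexample}[equation]{Non-Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\nK}{\mathsf{n}\mathbb{K}}
\newcommand{\dK}{\mathsf{d}\mathbb{K}}
\newcommand{\Mod}{\mathbb{M}\mathsf{od}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Prof}[1]{#1\text{-}\mathbb{P}\mathsf{rof}}
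\newcommand{\hto}{\nrightarrow}
\newcommand{\To}{\Rightarrow}
\newcommand{\ev}{\mathrm{ev}}

\title{Normalization of generalized multicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalized multicategory can be presented over its set of objects or over its category of unary arrows. Cruttwell and Shulman proved that these two presentations agree, and that the second can be imposed by a reflection, provided that the monad involved preserves bijective-on-objects morphisms. We weaken this hypothesis over an arbitrary virtual equipment. When the equipment is closed and the multiplication of the monad is horizontally strong, we replace it by a necessary and sufficient condition, and show that the two conclusions are equivalent to each other. The condition holds for the finite colimit monad and fails for the finite limit monad. On vertical categories, the reflection exists for every accessible monad, but not for every monad.
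\end{abstract}

\tableofcontents

\section{Introduction}

The objects and unary arrows of a multicategory form a category. There are accordingly two ways to specify a multicategory. We may start from a \emph{set} of objects and supply all the arrows. Or we may start from a \emph{category} and supply arrows of every arity, requiring the unary ones to be those already present. For ordinary multicategories it makes no difference which we do. In a generalized multicategory, however, the domain of an arrow is an object of $TA$ for some monad $T$, and the objects of $TA$ can depend on the arrows of $A$. This happens, for instance, when $T$ adjoins finite limits or finite colimits.

Cruttwell and Shulman \cite{CS} compare the two approaches for a monad $T$ on $\Mod(\X)$, where $\X$ is a virtual equipment. They construct a virtual equipment $\K$ of \emph{$T$-monoids}, containing full sub-equipments $\dK$ and $\nK$ of \emph{object-discrete} and \emph{normalized} ones. The latter, which go back to Hermida \cite{Her}, are their proposed definition of generalized multicategory. Their normalization theorem \cite[Theorem 8.6]{CS} assumes that $T$ preserves bijective-on-objects (b.o.) morphisms. It states that the inclusion of $\dK$ has a right adjoint $D\colon\K\to\dK$, and that:
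\begin{itemize}
\item[(R)] the inclusion $\nK\to\K$ has a left adjoint in the 2-category of virtual equipments;
\item[(E)] $D\colon\nK\to\dK$ is an equivalence of virtual equipments.
\end{itemize}
The existence of $D$ does not use the hypothesis. Later work has treated change of base and free algebras \cite{Chi,PL}, but as far as we know the hypothesis for (R) and (E) has not been weakened. Our aim is to find out when these statements are true.

After some preparation in \S\ref{sec:unary}, we show in \S\ref{sec:morita} that (R) and (E) hold over any $\X$ as soon as, for every $n$, the object $T^nA$ is Morita equivalent to its full part coming from the discrete object on $A$ (Theorem \ref{thm:morita}). This contains the theorem of \cite{CS}. One might expect it to be the end of the story, but it is not: a $T$-monoid is forced to respect certain colimits which are not absolute.

To account for this we assume, in \S\S\ref{sec:homs}--\ref{sec:ideals}, that $\X$ is closed and that the multiplication $\mu$ of $T$ is horizontally strong. We assume nothing about the unit, and $T$ need preserve neither composites nor units. Under these hypotheses every $T$-monoid embeds fully faithfully in a normalized one with the same objects (Corollary \ref{cor:embed}). Our main result, Theorem \ref{thm:main}, then says that \emph{each of (R) and (E) holds if and only if $T$ is discretely generated}. This means that no proper ``closed ideal'' of $TA$ contains all the objects coming from the discrete object on $A$.

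In particular, (R) is false for the finite limit monad. The obstruction lies in the horizontal arrows, since in \S\ref{sec:vertical} we show that for any accessible $T$ the normalized $T$-monoids are reflective in the \emph{category} of $T$-monoids. Table \ref{tab} collects some examples.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\textbf{Monad on} $\Prof{\Set}$ & (R) & (E) & \textbf{Reflection of categories}\\ \hline
Idempotent completion & yes & yes & yes\\
Free finite colimits & yes & yes & yes\\
Free finite limits & no & no & yes\\
Free equalizers & no & no & yes
\end{tabular}
\caption{Four monads which do not preserve b.o.\ morphisms.}
\label{tab}
\end{table}

Finally, \S\ref{sec:counter} shows that the remaining hypotheses on $T$ cannot be omitted. If $\mu$ is not horizontally strong, discrete generation need not imply (E), and we have no exact criterion in that generality. If $T$ is not accessible, even the reflection of categories can fail, already on $\Prof{\Set}$. Appendix \ref{sec:comparisons} records the sources of the methods we use.

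\section{Unary arrows}\label{sec:unary}

We use the terminology of \cite{CS}. Throughout, $\X$ is a virtual equipment, that is, a virtual double category with units and restrictions. We write $\Y=\Mod(\X)$ for its monoids and bimodules, and $(T,\eta,\mu)$ is a monad on $\Y$. The basic example is $\Y=\Prof{\Set}$, where $p\colon A\hto B$ is a functor $B^{\mathrm{op}}\times A\to\Set$.

A cell $(p_1,\dots,p_n)\To r$ has left and right vertical \emph{sides} $(f,g)$, and is \emph{globular} if both are identities. The restriction of $p$ along $f$ at its source and $g$ at its target is $p(g,f)$, and we put $f^*p=p(f,f)$. The following facts from \cite{CS} will be used freely.
\begin{enumerate}
\item If $\Z$ has restrictions, then $\Mod(\Z)$ is a virtual equipment. Its restrictions are computed in $\Z$, and each monoid is its own unit \cite[5.5, 7.4]{CS}.
\item In a virtual equipment, $p(g,f)$ is the composite $U(1,f)\odot p\odot U(g,1)$, and every functor between virtual equipments preserves restrictions \cite[7.16, 7.24]{CS}.
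\item If $\Z'$ has units, a functor $\Z'\to\Z$ lifts to a normal functor $\Z'\to\Mod(\Z)$, which takes $A$ to the image of $U_A$ \cite[5.14]{CS}.
\item If $\Z$ has restrictions, restrictions $f^*M$ of monoids are monoids. The b.o.\ homomorphisms (those with invertible vertical part) and the f.f.\ ones (those with cartesian cell) form a factorization system \cite[8.4, 8.5]{CS}.
\end{enumerate}

Let $\mu^{(n)}\colon T^n\to T$ be the $n$-fold multiplication, with $\mu^{(0)}=\eta$. The horizontal Kleisli virtual double category $\HH$ has the vertical category of $\Y$, and its arrows $A\hto B$ are the arrows $A\hto TB$ of $\Y$. A cell $(p_1,\dots,p_n)\To r$ of $\HH$ with sides $(f,g)$ is a cell
\[(p_1,Tp_2,\dots,T^{n-1}p_n)\To r\]
of $\Y$ with sides $(f,Tg\,\mu^{(n)})$. Substituting a globular $k$-ary cell $\beta$ in the $i$th place of $\alpha$ gives
\begin{equation}\label{eq:subst}
\alpha\bigl(1,\dots,1,\ T^{i-1}\beta,\ T^{i-1}\mu^{(k)}_{p_{i+1}},\ T^{i-1}\mu^{(k)}_{Tp_{i+2}},\dots\bigr).
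\end{equation}
The restriction $p(g,f)$ in $\HH$ is the restriction $p(Tg,f)$ in $\Y$ \cite[7.5]{CS}; the codomain of $g$ will show which is meant. We set $\K=\Mod(\HH)$. Its objects are the \textbf{$T$-monoids}.

We often write composite cells of $\Y$ as terms, with one variable for each arrow of the source. In $\Prof{\Set}$ the variables can be read as elements. The multiplication of a $T$-monoid and its actions on bimodules are written $\circ$, and its unit is written $1$. If $\circ_T$ denotes the image of $\circ$ under $T$, the axioms are
\begin{equation}\label{eq:axioms}
1\circ\eta\xi=\xi=\xi\circ T1,\qquad (\xi\circ\zeta)\circ\mu\omega=\xi\circ(\zeta\circ_T\omega).
\end{equation}

The unary arrows of a $T$-monoid $M$ on $C$ form a monoid $M(\eta,1)$ in $\Y$, with product $f\circ\eta g$. Equivalently, they form an object $|M|$ of $\Y$ with an identity-on-objects arrow $C\to|M|$. The $T$-monoid is \textbf{normalized} if this arrow is invertible. We will need to keep track of intermediate stages.

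\begin{definition}
An \textbf{$A$-structure} on $M$ is a factorization of $C\to|M|$ into identity-on-objects arrows $c\colon C\to A$ and $\iota\colon A\to|M|$. We regard $\iota$ also as a cell $P\To M$ with sides $(1,\eta)$, where $P$ is the monoid $c^*U_A$ in $\Y$. A homomorphism from $M$ to a $T$-monoid with a $B$-structure \textbf{preserves the structures} if it comes with an arrow $A\to B$ commuting with the $c$'s and the $\iota$'s.
\end{definition}

For example, if $G$ is a $T$-monoid on $A$ and $c\colon C\to A$ is the identity on objects, then $|c^*G|=|G|$, so $c^*G$ has a \emph{canonical} $A$-structure.

\begin{lemma}\label{lem:equivariance}
\leavevmode
\begin{enumerate}
\item Let $M$ and $N$ have an $A$-structure and a $B$-structure, with monoids $P$ and $Q$. Any $p\colon M\hto N$ in $\K$ is a $(P,TQ)$-bimodule in $\Y$, by
\[f\cdot\xi=\iota f\circ\eta\xi,\qquad \xi\cdot\theta=\xi\circ(T\iota)\theta.\]
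If the structures are canonical and $p$ is restricted from a bimodule between the given $T$-monoids on $A$ and $B$, these induce the original actions of $A$ and $TB$.
\item Let $\alpha\colon(p_1,\dots,p_n)\To r$ be a cell of $\K$, where $p_i\colon M_{i-1}\hto M_i$. Suppose that all its vertices have structures and that its sides preserve them. Then $\alpha$, as a cell of $\Y$, is equivariant for $T^iP_i$ at its $i$th vertex, for $0\le i\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the unit laws follow from those of \eqref{eq:axioms}. The two associative laws and the commutation of the actions follow from the last equation of \eqref{eq:axioms} and the naturality of $\eta$, on taking for $\omega$ the terms $\eta\eta\xi$, $(T\eta)(T\iota)\theta$ and $\eta(T\iota)\theta$ respectively. In the canonical case $\iota f$ is the result of acting on $1$ by $f$, and for $\theta$ in $TB$ the term $(T\iota)\theta$ is the result of acting on $T1$ by $(T\eta)\theta$. Since $\circ$ is a cell of $\Y$, the last assertion follows from the unit laws.

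For (ii), equivariance of $\alpha$ for $M_i$ is an equation between cells of $\Y$ with source
\[(p_1,\dots,T^{i-1}p_i,\ T^iM_i,\ T^{i+1}p_{i+1},\dots,T^np_n).\]
Precompose it with $(1,\dots,1,\,T^i\iota,\,T^i\eta_{p_{i+1}},\,T^i\eta_{Tp_{i+2}},\dots)$. For $0<i<n$, the multiplications appearing in \eqref{eq:subst} cancel against these units, by $\mu\,T\eta=1$ on one side and $\mu\,\eta T=1$ on the other. What remains is equivariance for $T^iP_i$. At $i=0$ we use in addition $T\alpha(\eta,\dots,\eta)=\eta\alpha$, and at $i=n$ we use $\mu^{(n)}\,T^n\iota=T\iota\,\mu^{(n)}$.
\end{proof}

Since $c$ is the identity on objects, an arrow of $\Y$ out of $C$ with a left $P$-action is the same as an arrow out of $A$, with the same underlying arrow in $\X$. Thus $p$ has a \textbf{left lift} $\tilde p$ with source $A$, satisfying $\tilde p(1,c)=p$. By (ii), $\tilde p$ is still a right $N$-module, and every globular cell $p\To p'$ of $\K$ lifts to a right $N$-linear cell $\tilde p\To\tilde p'$. Note also that restricting the first vertex of a cell along $c$ does not change the underlying cell of $\X$. It therefore detects equality of cells, including nullary ones, and invertibility.

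\section{Morita surjectivity}\label{sec:morita}

For an object $A$ of $\Y$, let $A^\delta$ be the unit monoid on $A_0$, and $e=e_A\colon A^\delta\to A$ the canonical arrow. A $T$-monoid is \textbf{object-discrete} if it lives on some $A^\delta$. Restriction along $e$ defines a normal functor $D\colon\K\to\dK$ and f.f.\ homomorphisms $j\colon DM\to M$. Every vertical arrow from a discrete object to $A$ factors uniquely through $e$. Hence $j$ is the counit of a coreflection, whatever $T$ may be.

It is convenient to remember $A$ as well. Let $\LL$ be the virtual equipment whose objects $(M,A)$ are $T$-monoids on $A^\delta$ with an $A$-structure. Its vertical arrows are the structure-preserving homomorphisms, and its horizontal arrows and cells are those of $\dK$. The canonical structures lift $D$ to a functor $D'\colon\K\to\LL$.

\begin{lemma}\label{lem:L}
If $D'$ is an equivalence, then \textup{(R)} and \textup{(E)} hold.
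\end{lemma}

\begin{proof}
The forgetful functor $\LL\to\dK$ has the fully faithful right adjoint $M\mapsto(M,|M|)$. Its essential image consists of the objects for which $\iota$ is invertible, and $D'G$ is such an object just when $G$ is normalized.
\end{proof}

Statement (R) may look much weaker than (E). However, a reflector has to preserve restrictions, and this is a severe constraint.

\begin{proposition}\label{prop:R}
If \textup{(R)} holds, then $D\colon\nK\to\dK$ is fully faithful on vertical arrows and on cells.
\end{proposition}

\begin{proof}
Let $R$ be the reflector and $\rho$ its unit. We first show that $\rho_M$ lies over a b.o.\ arrow of $\Y$. Factor the underlying arrow as $ib$, with $b$ b.o.\ and $i$ f.f. Then $i^*RM$ is normalized, so $M\to i^*RM$ extends to some $s\colon RM\to i^*RM$, and $is=1$ by uniqueness. In $\Y$ we also have $sib=b$, so $s$ and $i$ are inverse on objects.

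Now $D\colon\nK\to\dK$ has the left adjoint $R$, with counit $\varepsilon=\rho^{-1}Rj$. Since $R$ preserves restrictions, the component of $\varepsilon$ at every horizontal arrow is cartesian. Since $R$ and $D$ are normal, it follows that $\varepsilon_N\colon RDN\to N$ is f.f. Both $T$-monoids are normalized, so the underlying arrow of $\Y$ is f.f. It is also b.o., because $\varepsilon_N\rho_{DN}=j$. Thus $\varepsilon_N$ is invertible. The horizontal components are now cartesian cells with invertible sides, so the whole counit is invertible.
\end{proof}

We next weaken the hypothesis of \cite{CS}. New objects in $TA$ should be harmless if profunctors cannot detect them.

\begin{definition}
An f.f.\ arrow $i\colon B'\to B$ of $\Y$ is a \textbf{Morita equivalence} if
\begin{enumerate}
\item every $C\hto B'$ is isomorphic to $p(i,1)$ for some $p\colon C\hto B$; and
\item whenever $B$ is a vertex of a string $(p_1,\dots,p_n)$, other than the first, restriction along $i$ at that vertex is bijective on cells out of the string with any given target and sides.
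\end{enumerate}
An arrow of $\Y$ is \textbf{Morita surjective} if its f.f.\ part is a Morita equivalence.
\end{definition}

\begin{theorem}\label{thm:morita}
Let $\X$ be any virtual equipment. If $T^ne_A$ is Morita surjective for all $A$ and all $n\ge1$, then $D'$ is an equivalence. Hence \textup{(R)} and \textup{(E)} hold.
\end{theorem}

\begin{proof}
Let $p\colon(M,A)\hto(N,B)$ be an arrow of $\LL$. By Lemma \ref{lem:equivariance}(i) it has a left action of $A$ and a right action of $TQ=(Te)^*TU_B$. The latter monoid receives a homomorphism from $(Te)^*U_{TB}$, so $p$ is an arrow from $A$ to the full image of $Te$. It is therefore the restriction of some $\bar p\colon A\hto TB$.

Likewise, Lemma \ref{lem:equivariance}(ii) shows that a cell $\alpha\colon(p_1,\dots,p_n)\To r$ of $\LL$ is equivariant at its $i$th vertex for the full image of $T^ie$. For $i=0$ this image is the whole object, and for $i>0$ its inclusion is a Morita equivalence. So $\alpha$ is the restriction of a unique cell $(\bar p_1,\dots,\bar p_n)\To\bar r$ of $\HH$. By uniqueness, these extensions preserve identities and composition.

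We obtain a functor $\LL\to\HH$ taking $(M,A)$ to $A$, and hence a normal functor $\LL\to\K$ taking it to $\bar M$. The canonical structure on $D\bar M\cong M$ is $f\mapsto f\cdot1=\iota f$, so this functor followed by $D'$ is isomorphic to the identity. Conversely, any arrow $p$ of $\K$ is an extension of $Dp$ with the actions used above, by the last assertion of Lemma \ref{lem:equivariance}(i). Uniqueness of extensions of cells then gives a natural isomorphism $\overline{Dp}\cong p$.
\end{proof}

If $T$ preserves b.o.\ morphisms, the f.f.\ part of each $T^ne_A$ is invertible, and we recover \cite[Theorem 8.6]{CS}.

\begin{corollary}\label{cor:retract}
Let $T$ be a normal monad on $\Prof{\Set}$. If every object of every $TA$ is a retract of an object in the image of $Te_A$, then \textup{(R)} and \textup{(E)} hold.
\end{corollary}

\begin{proof}
Functors which are surjective up to retracts are closed under composition. They are Morita surjective, since profunctors and cells extend uniquely to retracts by splitting idempotents; see \cite{BD}. So it suffices to show that $T$ preserves them. If $f\colon A\to B$ is one, choose $s\colon B^\delta\to A$ such that $e_B$ is a retract of $fs$. A normal $T$ is a 2-functor, so $Te_B$ is a retract of $Tf\,Ts$. Hence $Tf$ is surjective up to retracts.
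\end{proof}

\begin{example}
Let $TA$ be the category of idempotents $(a,u)$ in $A$, and let $Tp((b,v),(a,u))$ consist of the $\xi\in p(b,a)$ with $u\xi=\xi=\xi v$. This monad satisfies the hypothesis of Corollary \ref{cor:retract} but does not preserve b.o.\ functors.
\end{example}

\section{Homs}\label{sec:homs}

To go beyond Morita equivalence we need another way to extend a bimodule to new objects. Left extension is unsuitable, since $\K$ rarely has composites. Right extension turns out to be much better behaved.

\begin{definition}
Let $\Z$ be a virtual double category with restrictions. A \textbf{right hom} of $q\colon B\hto C$ and $r\colon A\hto C$ is an arrow $q\rhd r\colon A\hto B$ with a globular cell $\ev\colon(q\rhd r,q)\To r$ which induces, for every $n\ge1$, a bijection between cells
\[(p_1,\dots,p_n)\To q\rhd r\qquad\text{and}\qquad(p_1,\dots,p_n,q(1,g))\To r\]
with sides $(f,g)$ and $(f,1)$ respectively. \textbf{Left homs} $q\lhd r$ are defined dually, for $q$ and $r$ with a common source. A \textbf{local limit} is a limit of parallel horizontal arrows and globular cells, whose universal property holds for cells with arbitrary source and sides. A virtual equipment is \textbf{closed} if it has right homs, left homs and finite local limits.
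\end{definition}

When units exist, the bijection for $n=0$ follows from that for $n=1$. In $\HH$ it may fail. In any case $(q\rhd r)(g,f)\cong q(1,g)\rhd r(1,f)$, and local limits are preserved by restriction and by $q\rhd-$. By a \emph{subobject} we mean a globular cell with invertible diagonal.

\begin{example}
Matrices in a complete and cocomplete biclosed monoidal category $\V$ form a closed virtual equipment. So do spans in a locally cartesian closed category with finite limits.
\end{example}

\begin{lemma}\label{lem:modhom}
Let $\Z$ have restrictions, right homs and finite local limits.
\begin{enumerate}
\item If $q$ and $r$ are right modules for a monoid $N$, there is a subobject $[q,r]$ of $q\rhd r$ which classifies, in the same way, the right $N$-linear cells. The transpose $r\To[N,r]$ of the action is invertible.
\item $\Mod(\Z)$ has finite local limits, computed in $\Z$, and right homs, given by $[q,r]$.
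\end{enumerate}
The dual holds for left homs. In particular, if $\X$ is closed then so is $\Y$.
\end{lemma}

\begin{proof}
Take $[q,r]$ to be the equalizer of the two cells $q\rhd r\To q\rhd(N\rhd r)$ given by the actions on $q$ and on $r$. Right $N$-linear cells $(p,N)\To r$ correspond to cells $p\To r$ by inserting the unit of $N$. This proves (i).

A local limit of bimodules inherits its actions from the projections. If $q$ and $r$ are bimodules, their left actions transpose to a right and a left action on $[q,r]$. The bimodule axioms hold because they hold after transposition. For the same reason, a cell into $[q,r]$ is equivariant at a vertex exactly when its transpose is. None of these cells is nullary, so the case $n\ge1$ suffices.
\end{proof}

\begin{definition}
The multiplication $\mu$ is \textbf{horizontally strong} if, for every $q\colon B\hto C$ in $\Y$, precomposition with $\mu_q$ is a bijection from cells
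\[(s_1,\dots,s_k,Tq(1,\mu_B))\To r\qquad\text{to cells}\qquad(s_1,\dots,s_k,T^2q)\To r\]
with sides $(f,g)$ and $(f,g\mu_C)$ respectively.
\end{definition}

When $\Y$ has composites, this says that $T^2q\odot TC(1,\mu_C)\To Tq(1,\mu_B)$ is invertible, which is the condition of \cite[Definition A.4]{CS} for the transformation $\mu$. \emph{From here to the end of \S\ref{sec:ideals}, we assume that $\X$ is closed and that $\mu$ is horizontally strong.}

\begin{proposition}\label{prop:klhom}
Both $\HH$ and $\K$ have right homs and finite local limits.
\end{proposition}

\begin{proof}
Local limits in $\HH$ are those of $\Y$. Given $q\colon B\hto TC$ and $r\colon A\hto TC$, form
\[h=Tq\rhd r(\mu,1)\colon A\hto TB\]
in $\Y$. Its evaluation is a globular cell $(h,q)\To r$ of $\HH$. Let $n\ge1$ and put $q'=q(1,g)$. A cell $(p_1,\dots,p_n)\To h$ of $\HH$ with sides $(f,g)$ corresponds to a cell
\[(p_1,\dots,T^{n-1}p_n,\ Tq'(1,\mu^{(n)}))\To r\]
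of $\Y$ with sides $(f,\mu)$. Now $\mu^{(n)}_{q'}=\mu_{q'}\mu_{Tq'}\cdots\mu_{T^{n-2}q'}$. We may apply horizontal strength to each factor in turn, since a restriction at the source is a composite with one more arrow $s_k$. The cells above therefore correspond to cells $(p_1,\dots,T^{n-1}p_n,T^nq')\To r$ with sides $(f,\mu^{(n+1)})$. By \eqref{eq:subst}, this bijection is composition with $\ev$ in $\HH$. The assertion about $\K$ follows from Lemma \ref{lem:modhom}.
\end{proof}

\begin{corollary}\label{cor:ran}
Let $k\colon N\to N'$ be an f.f.\ homomorphism of $T$-monoids. Every $p\colon M\hto N$ has an extension $p^+\colon M\hto N'$ with $p^+(k,1)\cong p$, naturally in $p$.
\end{corollary}

\begin{proof}
Put $p^+=[N'(k,1),p]$. Then $p^+(k,1)\cong[k^*N',p]\cong[N,p]\cong p$.
\end{proof}

\section{Endomorphisms and stabilizers}\label{sec:end}

We can now normalize a $T$-monoid by letting it act on itself, as in Cayley's theorem. The only delicate point is the unit, since homs in $\HH$ do not classify nullary cells.

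\begin{proposition}\label{prop:end}
Let $M$ be a $T$-monoid on $C$ with an $A$-structure, and let $p\colon M\hto N$ have left lift $\tilde p$. Then $E=[\tilde p,\tilde p]$ is a $T$-monoid on $A$, and $\tilde p$ is an $(E,N)$-bimodule. The transpose $\kappa\colon M\to[p,p]=c^*E$ of the action is a structure-preserving homomorphism.
\end{proposition}

\begin{proof}
Evaluating twice gives $E$ an associative multiplication, which $\kappa$ preserves. Consider $u=\kappa1$, a nullary cell of $\Y$ into $c^*(E(\eta,1))$. It is the restriction of a nullary cell at $A$ provided that $f\cdot u=u\cdot f$ for $f$ in $P$. Since $[p,p]$ is a subobject of the hom $Tp\rhd p(\mu,1)$ of $\Y$, we may test this against a variable $\xi$ in $Tp(1,\eta)$. Lemma \ref{lem:equivariance}(ii), applied to the action $(M,p)\To p$, gives
\begin{align*}
\ev(f\cdot u,\xi)&=f\cdot(1\circ\xi)=(f\cdot1)\circ\xi=\iota f\circ\xi,\\
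\ev(u\cdot f,\xi)&=1\circ(\eta f\cdot\xi)=(1\cdot\eta f)\circ\xi=\iota f\circ\xi,
\end{align*}
where the last step uses $1\cdot\eta f=1\circ\eta\iota f=\iota f$. Thus $f\cdot u=\kappa\iota f=u\cdot f$, and $u$ defines a nullary cell into $E$ in $\HH$.

This cell acts as the identity on $\tilde p$, because it does so after restriction along $c$. The unit laws of $E$ are equations between unary cells, so they follow by transposition. Finally, $\kappa\iota f=f\cdot u$ says that $\kappa$ preserves the structures.
\end{proof}

\begin{corollary}\label{cor:embed}
Every $T$-monoid with an $A$-structure is isomorphic to $c^*G$, with its canonical structure, for some $T$-monoid $G$ on $A$. In particular, every $T$-monoid has an f.f.\ homomorphism to a normalized one, lying over an identity-on-objects arrow.
\end{corollary}

\begin{proof}
Take $p=M$, so that $\kappa$ is invertible by Lemma \ref{lem:modhom}(i). If $A=|M|$, then $G$ is normalized.
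\end{proof}

This construction is not functorial. The next two results supply a substitute for functoriality.

\begin{lemma}\label{lem:stab}
Let $E$ be a $T$-monoid on $A$, let $q,q'\colon E\hto N$ be bimodules, and let $\gamma\colon q\To q'$ be a globular right $N$-linear cell of $\HH$. Let $c\colon C\to A$ be the identity on objects, and let $\phi\colon M\to c^*E$ be a homomorphism over $1_C$ for which $\gamma(1,c)$ is left $M$-linear. Then the equalizer $S$ of the two cells $E\To[q,q']$ transposed from
\[\gamma(\alpha\circ\xi)\qquad\text{and}\qquad\alpha\circ(T\gamma)\xi\]
is a sub-$T$-monoid of $E$. Moreover, $\gamma$ is left $S$-linear, and $\phi$ factors through $c^*S$.
\end{lemma}

\begin{proof}
The last two assertions hold by transposition, and closure under multiplication follows by using $S$-linearity twice. As $\phi$ preserves the unit, the unit of $E$ equalizes the two cells after restriction along $c$. Hence it equalizes them.
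\end{proof}

We call $S$ the \textbf{stabilizer} of $\gamma$.

\begin{proposition}\label{prop:glue}
Let $M$ have an $A$-structure, let $N$ be a $T$-monoid on $A$, and let $\phi\colon M\to c^*N$ be a structure-preserving homomorphism over $1_C$ and $1_A$. Then the $T$-monoid $G$ of Corollary \ref{cor:embed} can be chosen so that $\phi$ extends to a homomorphism $G\to N$ over $1_A$.
\end{proposition}

\begin{proof}
Let $q=\tilde M$ and $q'=N(c,1)$, both regarded as right $M$-modules, and put $E=[q,q]$. By Lemma \ref{lem:equivariance}, $\phi$ is a right $M$-linear cell $q\To q'$. The local product $E\times N$ acts on $q$ through $E$ and on $q'$ through $N$, and we have $(\kappa,\phi)\colon M\to c^*(E\times N)$. Let $G$ be the stabilizer of $\phi$.

By Lemma \ref{lem:modhom}(i), $c^*E\cong M$ and $c^*[q,q']\cong c^*N$. Under these isomorphisms, $c^*G$ is the equalizer of $\phi\pi_1$ and $\pi_2\colon M\times c^*N\To c^*N$. So $(\kappa,\phi)\colon M\to c^*G$ is an isomorphism. It preserves the structures because $\kappa$ and $\phi$ do, and the projection $G\to N$ extends $\phi$.
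\end{proof}

\section{Closed ideals}\label{sec:ideals}

By Corollary \ref{cor:embed}, every object-discrete $T$-monoid now comes from a normalized one. It remains to ask whether restriction loses information. This is a question about how $TA$ is generated. Write $W$ for the monoid $TU_A$ on $TA$; if $T$ is normal, it is just $U_{TA}$.

\begin{definition}
A \textbf{closed ideal} of $TA$ is a subobject $J\To W$ in $\Y$ such that
\begin{enumerate}
\item the multiplication $(J,W)\To W$ factors through $J$; and
\item the composite $TJ(1,\eta_{TA})\To TW\To W$, whose second factor is $\mu_{U_A}$, factors through $J$.
\end{enumerate}
It \textbf{contains the discrete objects} if $J(Te,1)\To W(Te,1)$ is invertible. The monad $T$ is \textbf{discretely generated} if, for every $A$, the only closed ideal of $TA$ containing the discrete objects is $W$.
\end{definition}

For a normal monad on $\Prof{\Set}$, then, $J$ is a two-sided ideal of arrows of $TA$. An element of $TJ(Y,\eta x)$ may be thought of as a formal cocone from $Y$ to $x$ with legs in $J$. Condition (ii) asks that the induced arrow $\mu Y\to x$ lie in $J$ too.

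Call $D$ \textbf{locally conservative} if it reflects invertibility of globular unary cells.

\begin{theorem}\label{thm:main}
Let $\X$ be a closed virtual equipment, and let $T$ be a monad on $\Mod(\X)$ whose multiplication is horizontally strong. The following are equivalent.
\begin{enumerate}
\item $\nK$ is reflective in $\K$; that is, \textup{(R)} holds.
\item $D\colon\nK\to\dK$ is an equivalence; that is, \textup{(E)} holds.
\item $D$ is locally conservative on $\nK$.
\item $D$ is locally conservative on $\K$.
\item $T$ is discretely generated.
\item $D'\colon\K\to\LL$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:L}, (vi) implies (i) and (ii). Each of these implies (iii), the first by Proposition \ref{prop:R}.

\medskip\noindent(iii)$\To$(iv). Let $\gamma\colon p\To p'$ be a globular cell between bimodules $M\hto N$, with $D\gamma$ invertible. By Corollaries \ref{cor:embed} and \ref{cor:ran}, $\gamma$ is the restriction of a cell $\gamma^+$ between bimodules $M\hto N'$, where $N'$ is normalized and $D\gamma^+\cong D\gamma$. So we may suppose that $N$ is normalized.

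Give $M$ its $|M|$-structure. By Proposition \ref{prop:end}, the $T$-monoid $[\tilde p,\tilde p]\times[\tilde p',\tilde p']$ acts on $\tilde p$ and $\tilde p'$. By Lemma \ref{lem:stab}, the actions of $M$ factor through $c^*S$, where $S$ is the stabilizer of $\tilde\gamma$. Proposition \ref{prop:glue} extends $M\to c^*S$ to $G\to S$, with $G$ normalized. Thus $\tilde\gamma$ is a cell between bimodules $G\hto N$ in $\nK$, and $D\tilde\gamma\cong D\gamma$. So $\tilde\gamma$ is invertible, and hence so is $\gamma$.

\medskip\noindent(iv)$\To$(v). We make any closed ideal $J\To W$ into a cell of $\K$. The arrow $F=W(\mu,1)$ is a $T$-monoid on $TA$, with the unit of $W$ and with $w\circ\Omega=w\cdot\mu\Omega$, where the dot is the multiplication of $W$. Indeed, \eqref{eq:axioms} follows from the monad laws and the fact that $\mu_{U_A}\colon TW\To W$ is a monoid homomorphism. Let $I$ be the restriction of $F$ along $\eta_A$. Then $W\cong F(T\eta_A,1)$ is an $(F,I)$-bimodule, with actions given by the same formula.

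By the first closure condition, $J$ is a right $I$-submodule. Let $S$ be the pullback in $\HH$ of
\[F\To J\rhd W\Leftarrow J\rhd J.\]
This is a subobject of $F$, and a cell into $F$ factors through $S$ exactly when its action on $TJ$ lands in $J$. This description is valid for all cells of $\Y$, including nullary ones, because both homs are homs of $\Y$. So $S$ is closed under multiplication, and it contains the unit by the second closure condition. Thus $J\To W$ is a cell between bimodules $S\hto I$. If $J$ contains the discrete objects, then $D$ inverts this cell, and so $J=W$.

\medskip\noindent(v)$\To$(iv). Let $\gamma\colon p\To p'$ be a globular cell between bimodules $M\hto N$, where $N$ lives on $A$, and let $D\gamma$ be invertible. Equivalently, $\gamma(Te,1)$ is invertible. It suffices to treat the case that $\gamma$ is a subobject. For $D$ also inverts the diagonal $p\To p\times_{p'}p$, and that case then shows that $\gamma$ is a subobject.

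By Lemma \ref{lem:equivariance}, with $c=1$, the monoid $W$ acts on the right of $p'$, and $p$ is a submodule. Let $J$ be the pullback in $\Y$ of
\[W\To p'\lhd p'\Leftarrow p'\lhd p.\]
Thus a cell $w$ into $W$ factors through $J$ exactly when $\xi\cdot w$ lands in $p$, for $\xi$ a variable in $p'$. The first closure condition holds because $p$ is a submodule, and $J$ contains the discrete objects because $\gamma(Te,1)$ is invertible.

For the second closure condition, let $\Omega$ be a variable in $TW(1,\eta)$. The axioms \eqref{eq:axioms} give
\[\xi\cdot\mu\Omega=(1\circ\eta\xi)\circ\mu\bigl((T^2\iota)\Omega\bigr)
=1\circ\bigl(\eta\xi\circ_T(T^2\iota)\Omega\bigr)=1\circ(\eta\xi\cdot_T\Omega),\]
where $\cdot_T$ is the image under $T$ of the action of $W$. Since the action $(p',J)\To p'$ factors through $p$, its image $(Tp',TJ)\To Tp'$ factors through $Tp$. So if $\Omega$ comes from $TJ$, the right-hand side lands in $p$, because $p$ is a left $M$-submodule. Therefore $J$ is a closed ideal, and $J=W$. Acting by the unit of $W$, we conclude that $p=p'$.

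\medskip\noindent(iv)$\To$(vi). We check objects, vertical arrows, horizontal arrows and cells in turn. On objects, $D'$ is essentially surjective by Corollary \ref{cor:embed}.

A homomorphism $G\to M$ over an identity is a globular cell of $G$-bimodules, so it is invertible if $D$ inverts it. To see that $D'$ is fully faithful on vertical arrows, we may restrict the codomain and consider only arrows over $1_A$. Two homomorphisms $M\to N$ with the same restriction are equal, since $D$ inverts their equalizer. Given a structure-preserving $\phi\colon DM\to DN$, apply Proposition \ref{prop:glue} to $(1,\phi)$ to get $G\to M\times N$. The first component is inverted by $D$, hence is invertible. The resulting homomorphism $M\cong G\to N$ extends $\phi$.

Next let $p\colon DM\hto DN$. Corollary \ref{cor:ran} extends it to $q\colon DM\hto N$, and Proposition \ref{prop:end} gives a structure-preserving homomorphism $DM\to D[\tilde q,\tilde q]$. We have just seen that this extends to $M\to[\tilde q,\tilde q]$. So $\tilde q$ is a bimodule $M\hto N$ with $D\tilde q\cong p$.

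Finally, since $D$ preserves units and restrictions, we need only consider globular cells $(p_1,\dots,p_n)\To r$ with $n\ge1$ and $r\colon M\hto N$. The canonical cell $r\To[N(j,1),r(j,1)]$ is inverted by $D$, by Corollary \ref{cor:ran}, and so is invertible. As $p_n\odot N(j,1)=p_n(j,1)$, restriction therefore identifies our cells with cells
\begin{equation}\label{eq:half}
(p_1,\dots,p_{n-1},p_n(j,1))\To r(j,1).
\end{equation}
Suppose $n=1$. A cell $Dp_1\To Dr$ has a unique left lift $p_1(j,1)\To r(j,1)$ in $\HH$. The stabilizer $S\subseteq M$ of the lift satisfies $DS=DM$, so $S=M$ and the lift is a cell of $\K$. Suppose $n>1$, and put $h=[p_n(j,1),r(j,1)]$. The cells \eqref{eq:half} correspond to cells $(p_1,\dots,p_{n-1})\To h$, and hence, by induction, to cells
\[(Dp_1,\dots,Dp_{n-1})\To Dh=[Dp_n,Dr].\]
These are the cells $(Dp_1,\dots,Dp_n)\To Dr$. Transposition commutes with restriction, so the composite bijection is $D$.
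\end{proof}

If the unit is horizontally strong as well, the second closure condition disappears, and Corollary \ref{cor:retract} has a converse.

\begin{corollary}\label{cor:converse}
Let $T$ be a normal monad on $\Prof{\Set}$ whose unit and multiplication are horizontally strong. Then each of \textup{(R)} and \textup{(E)} holds if and only if every object of every $TA$ is a retract of an object in the image of $Te_A$.
\end{corollary}

\begin{proof}
Let $J$ consist of the arrows of $TA$ that factor through an object in the image of $Te_A$. Horizontal strength of $\eta$ implies that each element of $TJ(Y,\eta x)$ has the form $\eta w\cdot\theta$, with $w\in J(x',x)$ and $\theta\colon Y\to\eta x'$. Its image under $\mu$ is $w\cdot\mu\theta$, which lies in $J$. So $J$ is the least closed ideal containing the discrete objects, and it contains $1_x$ just when $x$ is such a retract.
\end{proof}

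We now apply these results to the completion monads of \cite[Examples 3.16 and 8.18]{CS}.

\begin{example}\label{eg:colim}
Let $T$ be the free finite colimit monad on $\Prof{\Set}$. Up to equivalence, $TA$ consists of the finitely presentable presheaves on $A$, and $Tp(y,x)=\mathrm{Hom}(y,p\otimes_Ax)$ for $p\colon A\hto B$.

To see that $\mu$ is horizontally strong, let $L$ be the cocontinuous functor from presheaves on $TB$ to presheaves on $B$ that extends the inclusion of $TB$. It restricts to $\mu_B$. For $X\in T^2A$ put $Z=Tp\otimes_{TA}X$. Density of $TB$ gives $L(Tp(-,x))\cong p\otimes_Ax$, whence $LZ\cong p\otimes_A\mu X$. Now $Z$ is the filtered colimit of the finitely presentable $Y$ over it, and $y$ is finitely presentable, so
\[\int^{Y}TB(y,\mu Y)\times T^2p(Y,X)\cong\operatorname*{colim}_{Y\to Z}\mathrm{Hom}(y,LY)\cong\mathrm{Hom}(y,LZ)\cong Tp(y,\mu X).\]

Every $x\in TA$ is a finite colimit of representables. If $J$ contains the discrete objects, the colimit cocone is an element of $TJ((T\eta)x,\eta x)$. If $J$ is closed, it follows that $1_x\in J$. So $T$ is discretely generated, and (R) and (E) hold. Theorem \ref{thm:morita} does not give this: the image of $Te$ consists of finite coproducts of representables, whose retracts are all projective.
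\end{example}

\begin{nonexample}\label{eg:lim}
Let $T$ freely adjoin finite limits, or only equalizers. Now $(TA)^{\mathrm{op}}$ is, up to equivalence, the closure of the representables in $[A,\Set]$ under the corresponding colimits, and $Tp(y,x)=\mathrm{Hom}(x,y\otimes_Bp)$.

Since $Tp(y,-)$ preserves the limits in question, $T^2p(\eta y,X)\cong Tp(y,\mu X)$. In particular $T^2B(\eta y,Y)\cong TB(y,\mu Y)$, and so $\mu$ is horizontally strong by the Yoneda lemma. So is $\eta$, because $Tp(y,\eta a)=\int^bTB(y,\eta b)\times p(b,a)$. If $A$ is the parallel pair, then the terminal functor $A\to\Set$ is a coequalizer of representables, but it has no map to any coproduct of representables. By Corollary \ref{cor:converse}, both (R) and (E) fail.
\end{nonexample}

\section{Vertical reflections}\label{sec:vertical}

The failure of (R) in Non-Example \ref{eg:lim} might suggest that normalized $T$-monoids cannot be presented by generators and relations. But for that purpose a reflection of vertical categories is enough, and this requires only a size condition. We now drop the standing assumptions of the last three sections.

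Let $\Y_0$ be the vertical category of $\Y$, and $\Y_1$ its category of horizontal arrows and unary cells.

\begin{definition}
The pair $(\X,T)$ is \textbf{accessible} if
\begin{enumerate}
\item $\X$ has small local limits and a complete vertical category;
\item $\Y$ has composites, the categories $\Y_0$ and $\Y_1$ are accessible, and source, target, unit, composition and restriction are accessible functors; and
\item $T$ is an accessible functor on $\Y_0$ and on $\Y_1$.
\end{enumerate}
\end{definition}

For $\Prof{\Set}$ we have $\Y_0=\mathbf{Cat}$ and $\Y_1\simeq\mathbf{Cat}/\mathbf{2}$, and the functors in (ii) preserve filtered colimits. So only (iii) is a condition. It holds for all the monads in Table \ref{tab}, since they are finitary.

\begin{theorem}\label{thm:vertical}
If $(\X,T)$ is accessible, then the normalized $T$-monoids form a locally presentable, reflective subcategory of the category of $T$-monoids, and the unit of the reflection lies over b.o.\ arrows.

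If moreover $\X$ is closed and $\mu$ is horizontally strong, then the unit is f.f. In this case the reflector embeds the object-discrete $T$-monoids as a full coreflective subcategory of the normalized ones.
\end{theorem}

\begin{proof}
Pairs $(A,\,M\colon A\hto TA)$ form the pullback of the isofibration $\Y_1\to\Y_0\times\Y_0$ along $(1,T)$. We adjoin cells $U_A\To M$ and $M\odot TM\To M$ by inserters, and impose their sides and the axioms by equifiers. The normalized $T$-monoids are then the inverter of $U_A\To M(\eta,1)$. Accessible categories and functors are closed under these limits \cite[Theorem 5.1.6]{MP}. So both categories are accessible, as is the inclusion.

The limit of a diagram of monoids is computed by taking the limit of the underlying objects, restricting each monoid along the projection $\pi_i$, and taking the local limit. In $\X$ this shows that $\Y_0$ is complete, with $U_{\lim A_i}=\lim\pi_i^*U_{A_i}$. In $\HH$ it shows that $T$-monoids have limits. Since $(\lim\pi_i^*M_i)(\eta,1)=\lim\pi_i^*(M_i(\eta,1))$, the normalized ones are closed under limits. A complete accessible category is locally presentable, and a continuous accessible functor between such categories has a left adjoint \cite[2.47, 1.66]{AR}. This gives the reflector $R$. The first paragraph of the proof of Proposition \ref{prop:R} shows that its unit $\rho$ lies over b.o.\ arrows.

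Now make the additional assumptions. Since $RM$ is normalized, $\rho$ induces an arrow $f$ from $|M|$ to the object on which $RM$ lives. Apply Proposition \ref{prop:glue} with $A=|M|$ and $N=f^*RM$. We obtain $\rho=gk$, where $k\colon M\to G$ is f.f.\ and $G$ is normalized. Then $k=s\rho$ for some $s$, and $gs=1$ by uniqueness. Thus $\rho$ is a retract of $k$, so it is f.f. If $M$ is object-discrete, the unit $M\to DRM$ is therefore f.f.\ and lies over an isomorphism, so it is invertible.
\end{proof}

\section{Two counterexamples}\label{sec:counter}

It is natural to hope that Theorem \ref{thm:main} and the first part of Theorem \ref{thm:vertical} hold for every monad. Neither does, and both counterexamples come from one construction.

Let $\V$ be $\Set$ or the Boolean algebra $\mathbf2\times\mathbf2$. Let $\Phi=\Phi_1+\Phi_2$ be a disjoint union of two endofunctors of $\Prof{\V}$, each preserving binary disjoint unions of objects, arrows and cells. Put
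\[TA=A+\Phi A+\{*\},\qquad Tp=p+\Phi p+U_{\{*\}},\]
where $\{*\}$ is the terminal $\V$-category. Then $T^2A=TA+\Phi A+\Phi(\Phi A+\{*\})+\{*\}$. Let $\eta$ be the inclusion. Let $\mu$ include the first two summands in $TA$ and send the other two to $*$, and likewise on horizontal arrows. The unit laws are clear. Both composites $T^3\to T$ include the summands that involve $\Phi$ at most once and do not involve $*$, and send the rest to $*$. So $T$ is a monad. We write $x_i$ for an object $x$ of $\Phi_iA$ regarded as an object of $TA$.

\begin{example}\label{eg:nonstrong}
\emph{A discretely generated normal monad for which \textup{(E)} fails.} Let $\V=\mathbf2\times\mathbf2$. A $\V$-category is a set with two preorders $\le^1,\le^2$, and a profunctor is a pair of monotone relations $p^1,p^2$. Let $\Phi_1A$ consist of the pairs $(u,v)$ with $u\le^1v$ and $v\le^2u$, and put
\[(\Phi_1p)^1((u,v),(u',v'))=p^1(u,u'),\qquad(\Phi_1p)^2((u,v),(u',v'))=p^2(v,v').\]
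Let $\Phi_2A$ have the objects of $A$, and put $(\Phi_2p)^1=(\Phi_2p)^2=p^1\wedge p^2$. The same formulas define the preorders of $\Phi_1A$ and $\Phi_2A$.

The object $(u,v)_1$ is isomorphic to $(u,u)_1$ in the first preorder and to $(v,v)_1$ in the second. So, in each preorder separately, $Te$ is essentially surjective. Hence $Te$ is Morita surjective and $T$ is discretely generated.

Define $M$ on the discrete $\V$-category $\{u,v,b,a\}$ by taking the identities together with
\[M^1(\eta u,v),\quad M^2(\eta v,u),\quad M^1((u,u)_1,b),\quad M^2((v,v)_1,b),\quad M^1(b_2,a),\quad M^2(b_2,a).\]
The only arrow into $u$ in $M^1$ is the identity, and the same is true of $v$ in $M^2$ and of $b$ in $M^1\wedge M^2$. So the six displayed arrows can be precomposed only with identities, and $M$ is a $T$-monoid.

Suppose that $M\cong DG$ with $G$ normalized. Then $G$ lives on $|M|$, so $(u,v)_1$ is a possible domain. By monotonicity, both $G^1((u,v)_1,b)$ and $G^2((u,v)_1,b)$ hold. Composing with the arrow from $b_2$ to $a$ gives $G^1(*,a)$, whereas $M^1(*,a)$ is false. So $D\colon\nK\to\dK$ is not even essentially surjective. The example also shows that the case $n=1$ does not suffice in Theorem \ref{thm:morita}, and that Corollary \ref{cor:embed} needs its hypothesis on $\mu$.
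\end{example}

\begin{example}\label{eg:large}
\emph{A normal monad on $\Prof{\Set}$ with a $T$-monoid that has no normalized reflection.} Let $\Phi_1A$ be the category of objects $(x,s)$ of $A$ equipped with an involution, and let $\Phi_1p$ consist of the elements of $p$ that commute with the involutions. Let $\Phi_2$ be change of base along the nonempty powerset functor.

Let $A$ have objects $u,b,a$, its only nonidentity arrow being an involution $t$ of $u$. Fix an ordinal $\lambda$, and let $Z$ consist of the ordinals $\le\lambda$ and one further element $z$. For a nonempty $\Sigma\subseteq Z$, define an ordinal $\sigma(\Sigma)$ as follows. If $\Sigma$ contains both $z$ and an ordinal, take the least ordinal exceeding all those in $\Sigma$, truncated at $\lambda$. Otherwise take $0$.

Define $G\colon A\hto TA$ by $G(\eta,1)=U_A$ and
\[G((u,1)_1,b)=\{m\},\quad G((b,1)_1,a)=\{n\},\quad G(a_2,a)=\{k\},\quad G(*,a)=Z,\]
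all other sets being empty. Composition with unary arrows is given by the actions of $A$ and $TA$. The element $m$ is fixed by both involutions $1,t$ of $(u,1)_1$, so it gives two elements $m^1,m^t$ of $TG$. There are no arrows of $T^2A$ between their domains. The remaining composites are defined by
\[n\circ m^1=0,\quad n\circ m^t=z,\quad k\circ\{n\}=k\circ\{k\}=0,\quad k\circ\Sigma=\sigma(\Sigma).\]
Associativity says that each of these values is unchanged when the inner factor is composed further. Further composition leaves $m^1$, $m^t$ and $\Sigma$ unchanged. It can turn $\{n\}$ only into $\{0\}$ or $\{z\}$, and $\{k\}$ only into a set of ordinals, and $\sigma$ vanishes on all of these. So $G$ is a normalized $T$-monoid.

The element $m^t$ is not available over $A^\delta$. Hence replacing $Z$ by $\{0\}$ defines a sub-$T$-monoid $M$ of $DG$, which does not depend on $\lambda$.

Suppose that $M\to G$ factors through a normalized $T$-monoid $N$ on $B$, and write primes for images in $N$. By normalization, $t'$ is an involution in $B$, and it fixes $m'$. So we can form $n'\circ(m')^{t'}\in N(*,a')$, which maps to $z$. The image of $N(*,a')$ in $Z$ thus contains $0$ and $z$. It is also closed under $\sigma$, as we see by composing $k'$ with the preimage of $\Sigma$. By transfinite induction, it is all of $Z$. A reflection of $M$ would therefore have a set $N(*,a')$ mapping onto $Z$ for every $\lambda$, which is impossible.
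\end{example}

\appendix
\section{Comparisons to previous work}\label{sec:comparisons}

The framework, the coreflection $D$, and the actions of unary arrows in Lemma \ref{lem:equivariance}(i) come from \cite[\S8]{CS}. The proof of Theorem \ref{thm:morita} develops the argument given there. The failure of (E) for the equalizer monad is observed in \cite[Example 8.18]{CS}; the failure of (R) is not. For normal $T$, the $T$-monoid $F$ in the proof of Theorem \ref{thm:main} is the one associated to the free algebra $TA$ in \cite[\S9]{CS}.

Proposition \ref{prop:klhom} is a virtual form of a familiar phenomenon. The substitution product for operads is closed on one side \cite{Kel}, and extensions for Kleisli convolution of quantale-valued relations appear in \cite{Hof}. Proposition \ref{prop:end} generalizes the endomorphism operad of \cite{May}, and Proposition \ref{prop:glue} is a gluing argument of the usual kind. Our second closure condition is an analogue of the unitariness condition on relations in monoidal topology \cite{HST}. The existence part of Theorem \ref{thm:vertical} is an application of the standard theory of \cite{MP,AR}.

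Chikhladze \cite{Chi} and Prezado and Lucatelli Nunes \cite{PL} study the functoriality of $T$-monoids in the monad. The latter also sketch a comparison between the $T$-monoids for a monad and for its image under $\Mod$. Monads in the image of $\Mod$ preserve b.o.\ morphisms \cite[Theorem 8.7]{CS}, so the questions considered here do not arise for them.

\end{document}
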